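\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RH}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The MMP for moduli of sheaves on del Pezzo surfaces]{The Minimal Model Program for Moduli Spaces of Sheaves on del Pezzo Surfaces and Bridgeland Stability}
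\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the correspondence between Bridgeland wall-crossing and the minimal model program from $\PP^2$ to all del Pezzo surfaces, for sheaves of any positive rank and any polarization. The Chern character need not be primitive, and the discriminant need not be large. Outside at most one hyperplane of Donaldson classes, the model of every movable class is a moduli space of Bridgeland semistable objects, and its stable base locus is the locus of destabilized sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex del Pezzo surface with canonical class $K$, let $H$ be an ample divisor, and let $v\in K(S)$ have rank $r>0$. Suppose that the Gieseker moduli space $M_H(v)$ contains a stable sheaf and that its dimension $1-\chi(v,v)$ is at least two. An effective divisor $D$ on $M_H(v)$ has a model
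$$\Proj\bigoplus_{m\ge0}H^0(M_H(v),mD).$$
The purpose of this paper is to identify these models with moduli spaces of Bridgeland semistable objects on $S$.
\medskip

Arcara, Bertram, Coskun and Huizenga \cite{ABCH} studied this problem for the Hilbert scheme of $n$ points on $\PP^2$. They matched Bridgeland walls with stable base locus walls for $n\le 9$, and predicted the same for all $n$. Li and Zhao proved the prediction \cite{LZ1} and extended it to all primitive Chern characters on $\PP^2$ \cite{LZ2}; see also \cite{BMW,CHW}. Their proof rests on the Dr\'ezet--Le Potier classification of stable sheaves \cite{DL} and on the quivers of exceptional triples. For other del Pezzo surfaces, earlier work treats nef cones and examples of Hilbert schemes \cite{BC,BHL}, projectivity in Picard rank two \cite{AM}, effective cones on the quadric \cite{Ry}, and smoothness for divisorial stability conditions \cite{LZ3}.
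\medskip

Our results are best stated on the stack $\cU$ of sheaves of class $v$ that are slope semistable with respect to $-K$. When $r$ and $K\cdot c_1(v)$ are coprime, $\cU$ is a $\mathbb G_m$-gerbe over $M_{-K}(v)$. In Theorem \ref{polarization}, we show that for every $H$, each model of $M_H(v)$ is the model of a movable class on $\cU$.

Every divisor class on $\cU$ is a determinant class $\lambda(w)$, where $w\in K(S)_\QQ$ and $\chi(w,v)=0$. We call $w$ a \emph{lift} of the divisor class. A \emph{Donaldson class} is a class all of whose lifts have rank zero. These classes, if there are any, form a hyperplane. For the Hilbert scheme of points they are the pull-backs from the symmetric product, which in \cite{ABCH} also correspond to no semicircular wall. To a lift of positive rank we attach a stability condition $\sigma_w$ with central charge
$$Z(E)=-\chi(w,E)+i\big(-K\cdot c_1(E)-\beta\, r(E)\big)$$
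for a suitable $\beta$. Lifts of negative rank are handled by duality.

Our main result, Theorem \ref{main}, says that every nonzero movable class $D$ which is not a Donaldson class has a lift $w$ for which $\sigma_w$ exists and the following hold.
\begin{enumerate}
\item The stack of $\sigma_w$-semistable objects of class $v$ is smooth and irreducible, and it agrees with $\cU$ in codimension one.
\item Its moduli space is isomorphic to the model of $D$.
\item A sheaf lies in the stable base locus of $D$ if and only if it is not $\sigma_w$-semistable.
\end{enumerate}
The class $D$ may lie on walls or on the boundary of the movable cone. By (3), the stable base locus decomposition of the movable cone is induced by Bridgeland walls. In the coprime case we deduce that every small $\QQ$-factorial modification of $M_{-K}(v)$ is a smooth Bridgeland moduli space (Corollary \ref{smooth}). We do not treat the models of Donaldson classes, or sheaves of rank zero.
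\medskip

As in \cite{BMW}, we run a directed minimal model program, here along the ray $D-tK_\cU$. There are two main difficulties. First, in low degree we cannot rely on the Bogomolov inequality to supply the stability conditions, and we must show that the ray stays where they exist. In place of a classification of stable sheaves, we use the covering radius of the lattice $E_8$. Second, a wall may destabilize every sheaf although the divisor is still movable. We show that such a wall produces an element of $\ker\lambda$, and that it cannot occur if $w$ is orthogonal to $\ker\lambda$ for a certain semidefinite form.

Several tools are borrowed. We use the diagonal argument of \cite{ES}, in the version for pairs from \cite{KLMP}, Schofield's argument on general subrepresentations \cite{Sc}, and the study of general Harder--Narasimhan filtrations in \cite{DL,CH}. Projectivity of Bridgeland moduli spaces has recently been announced in great generality \cite{Proj}; we prove the case that we need directly.
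\medskip

Sections \ref{s-sheaves} and \ref{s-bridgeland} contain preliminaries. In \S\ref{s-regular}, we describe a region of stability conditions whose moduli stacks are smooth. In \S\ref{s-walls}, we study walls and the boundary of this region, and in \S\ref{s-proj} we prove projectivity. The main theorems are proved in \S\ref{s-main}, and \S\ref{s-examples} gives examples.

\section{Preliminaries on moduli spaces of sheaves}\label{s-sheaves}

In this section, we fix notation and describe the line bundles on $\cU$. Our general reference is \cite{HL}. Throughout the paper, $v$ has rank $r>0$, satisfies $\chi(v,v)<0$, and is the class of a Gieseker stable sheaf for some polarization.

\begin{notation}
Put $\delta=K^2$. For $x\in K(S)_\RR$, let $r(x)$ be the rank, and let
$$d(x)=-K\cdot c_1(x),\qquad \mu(x)=d(x)/r(x),\qquad \nu(x)=c_1(x)/r(x).$$
Slope stability refers to $\mu$, and $\mu$-semistable sheaves are torsion-free. The \emph{slopes} of a sheaf are its Harder--Narasimhan slopes, torsion having slope $+\infty$. For a divisor class $\xi$, let $\xi^\perp$ be its component orthogonal to $K$, and let $|\xi^\perp|^2=-\xi^\perp\cdot\xi^\perp\geq0$. Finally, put $\omega(x,y)=r(x)d(y)-r(y)d(x)$.
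\end{notation}

Serre duality and Riemann--Roch give
\begin{equation}\label{serre}
\chi(x,y(K))=\chi(y,x)=\chi(x,y)-\omega(x,y).
\end{equation}
A class $z$ of rank zero has $\chi(z,z)=-c_1(z)^2$. Applying this to $z=x/r(x)-y/r(y)$ and writing $\epsilon=\mu(x)-\mu(y)$, we get
\begin{equation}\label{hodge}
\frac{2\chi(x,y)}{r(x)r(y)}=\frac{\chi(x,x)}{r(x)^2}+\frac{\chi(y,y)}{r(y)^2}-\frac{\epsilon(\delta-\epsilon)}{\delta}-|(\nu(x)-\nu(y))^\perp|^2 .
\end{equation}
There is no $\Ext^2$ between $\mu$-semistable sheaves of equal slope. In particular, $\chi(F,F)\le1$ when $F$ is $\mu$-stable.

We set
$$V=\{w\in K(S)_\QQ \mid \chi(w,v)=0\},\qquad k=v-v(-K)\in V,\qquad \kappa(x)=\chi(k,x)=\omega(v,x).$$
For a family $\cE$ of objects of class $v$ and $w\in V$, let $\lambda(w)=\det\RH(w,\cE)^{-1}$, a $\QQ$-line bundle on the base. Since $S$ has a full exceptional collection, the class of $\cE$ has a K\"unneth decomposition. Together with Serre duality, this gives
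\begin{equation}\label{canonical}
\det\RH(\cE,\cE)^{-1}=\lambda(k).
\end{equation}

A \emph{brick} is an object whose endomorphisms are scalars. Part (2) of the next lemma is Schofield's argument \cite{Sc}.

\begin{lemma}\label{hereditary}
Let $\cC\subset D^b(S)$ be a full extension-closed subcategory, defined by a condition that is open in families, such that $\Ext^i$ vanishes on $\cC$ for $i\neq0,1$. The stack $\cM$ of objects of $\cC$ of class $v$ is smooth of dimension $-\chi(v,v)$, and the following hold.
\begin{enumerate}
\item The objects having a filtration in $\cC$ with factors of classes $a_1,\dots,a_m$, starting from the subobject, form a locus of codimension at least $-\sum_{i<j}\chi(a_i,a_j)$.
\item Let $E$ be very general in a component of $\cM$ that contains a brick. If $E$ is an extension of $B\ne0$ by $A\ne0$ in $\cC$, with subobject $A$, then $\kappa(A)<0$.
\item Let $E\in\cM$ be an extension of $B$ by $A$ in $\cC$, and let $w\in V$ satisfy $\chi(w,A)>0$. Then $E$ lies in the stable base locus of $\lambda(w)$.
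\end{enumerate}
\end{lemma}

\begin{proof}
The stack is algebraic and unobstructed by \cite{Lie}. The stack of filtered objects is an iterated vector bundle stack over the product of the stacks of factors. Its dimension is $-\sum_{i\ge j}\chi(a_i,a_j)$, and it maps representably to $\cM$. This proves (1).

In (2), part (1) gives $\chi(A,B)\ge0$. Since $E$ is a brick, $\Hom(B,A)=0$ and $\Ext^1(B,A)\ne0$. Hence $\kappa(A)=\chi(B,A)-\chi(A,B)<0$.

For (3), take the elementary modification of the constant family $E$ over $\mathbb A^1$ along the quotient $B$ at the origin. Its central fiber is $A\oplus B$. A section of $\lambda(mw)$ that is nonzero at $E$ would have order $m\chi(w,B)<0$ at the origin.
\end{proof}

The lemma applies to the stack $\cU$, which is of finite type. We will see in Corollary \ref{gieseker} that $\cU$ contains a brick. We write $\Pic(\cU)$ for the space of $\QQ$-line bundles on which the scalar automorphisms act trivially. A class is \emph{movable} if its stable base locus has codimension at least two.

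\begin{proposition}\label{picard}
If $\cU$ is nonempty, then it is irreducible, its regular functions are constant, and $\lambda:V\to\Pic(\cU)$ is surjective.
\end{proposition}

\begin{proof}
Choose a line bundle $L$ such that $E\otimes L^{-1}$ is globally generated and has no higher cohomology for all $E\in\cU$. Choose $a>\chi(L,v)$. Let $P$ parameterize pairs $(E,s:L^{\oplus a}\to E)$ with $E\in\cU$, such that $s$ does not factor through a subsheaf of slope $\mu(v)$ and smaller rank (and $s\neq0$). Saturated subsheaves of slope $\mu(v)$ form a bounded family. Hence this condition is both stability and semistability of pairs for a large constant parameter, and $P$ is a projective fine moduli space \cite{Lin}.

Moreover, $P$ is open in a vector bundle over $\cU$. It contains the pairs for which $s$ spans $\Hom(L,E)$, so its complement has codimension at least two in each fiber. Thus $P$ is smooth and has the same components, functions and line bundles as $\cU$.

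On $P\times P$, let $\cW$ be the cone of the map
$$\RH(\cE_1,\cE_2)\to\RH(L^{\oplus a},\cE_2)$$
induced by $s_1$. A map $f:E_1\to E_2$ with $fs_1=0$ is zero, by the condition on $s_1$, and $\Ext^2(E_1,E_2)=0$. So $\cW$ is a vector bundle of rank $\dim P$. The section of $\cW$ induced by $s_2$ vanishes exactly where $s_2=fs_1$ for some $f$. Such an $f$ has full rank by the condition on $s_2$, so it is an isomorphism. Therefore $c_{\rm top}(\cW)$ is a positive combination of the diagonals of the components of $P$.

By Grothendieck--Riemann--Roch, the restriction of $c_{\rm top}(\cW)$ to $\{p\}\times P$ does not depend on $p$. Hence $P$ is connected. The formula for the diagonal then shows that the K\"unneth components of $\ch(\cE)$ generate $H^*(P,\QQ)$. So $H^1(P,\QQ)=0$, and $\Pic(P)_\QQ$ is spanned by the bundles $\det\RH(x,\cE)$ with $x\in K(S)$. Scalars act on such a bundle with weight $\chi(x,v)$, and the result follows.
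\end{proof}

\begin{lemma}\label{big}
The sheaves in $\cU$ that are not locally free have codimension at least $r-1$. If $\cU$ contains a brick, then the sections of a multiple of $\lambda(k)$ define a generically injective map.
\end{lemma}

\begin{proof}
If $E^{\vee\vee}/E$ has length $l$, then $E^{\vee\vee}$ varies in a stack of dimension $\dim\cU-2rl$, and the quotient varies in a scheme of dimension $l(r+1)$ \cite[Theorem 6.A.1]{HL}. This gives the first claim. By Lemma \ref{hereditary}(2), the general sheaf is $\mu$-stable. A multiple of $\lambda(k)$ defines the Donaldson--Uhlenbeck morphism for $-K$. This morphism separates $\mu$-stable bundles \cite[\S8.2]{HL}, and for $r=1$ it is the Hilbert--Chow morphism.
\end{proof}

\section{Preliminaries on Bridgeland stability conditions}\label{s-bridgeland}

In this section, we state the known results on stability conditions in the form in which we use them.

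For $\beta\in\RR$, let $\cA_\beta$ be the usual tilted heart. Its objects are the complexes $E$ with cohomology in degrees $-1$ and $0$, such that the slopes of $H^{-1}(E)$ are at most $\beta$ and those of $H^0(E)$ exceed $\beta$. For $w\in V_\RR$ of positive rank, put
$$Z_{w,\beta}=-\chi(w,-)+i(d-\beta r).$$
Let $\cP_{w,\beta}$ be the category of $E\in\cA_\beta$ such that $\chi(w,E)=0$ and $\chi(w,A)\le0$ for all subobjects $A\subset E$. Let $\cM_{w,\beta}$ be the stack of its objects of class $v$.

\begin{definition}
The number $\beta$ is \emph{admissible} for $w$ if there is an $\eta>0$ such that $\chi(w,F)\le-\eta\, r(F)$ for all $\mu$-stable $F$ with $|\mu(F)-\beta|<\eta$.
\end{definition}

This says that $(w,\beta)$ lies above the Le Potier function. We use the following facts for admissible $\beta$.

\begin{enumerate}
\item[(S1)] The pair $(\cA_\beta,Z_{w,\beta})$ is a stability condition with the support property. Admissibility is open, and the stability condition varies continuously \cite[\S5]{De}. Thus $\cP_{w,\beta}$ is the finite length abelian category of semistable objects of phase $1/2$. Its simple objects are the stable objects.

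\item[(S2)] The stack $\cM_{w,\beta}$ is open in the stack of complexes and of finite type. It has a proper good moduli space $M_{w,\beta}$, whose points are $S$-equivalence classes \cite{To,AHH,BLM}.

\item[(S3)] For $w'\in V_\RR$ near $w$, the stack $\cM_{w',\beta}$ consists of the $E\in\cM_{w,\beta}$ whose subobjects $A$ in $\cP_{w,\beta}$ satisfy $\chi(w',A)\le0$. Stable objects remain stable. The Jordan--H\"older factors that occur for these $w'$ have finitely many classes \cite[\S9]{Br}.

\item[(S4)] The class $\lambda(w)$ has nonnegative degree on every complete curve in $\cM_{w,\beta}$. The degree is zero only if the objects on the curve are $S$-equivalent \cite{BM}. For rational $w$, a multiple of $\lambda(w)$ descends to $M_{w,\beta}$ and is positive on all curves \cite[\S21]{BLM}.
\end{enumerate}

For a real divisor $b$ and a real ample class $h$, the \emph{divisorial} stability condition $\sigma_{h,b}$ has central charge $-\ch_2^b+\frac{h^2}{2}r+ih\cdot\ch_1^b$. It depends continuously on $(h,b)$. Riemann--Roch gives
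\begin{equation}\label{divisorial}
\frac{\chi(w,-)}{r(w)}=\ch_2^b-\frac a2\, r,\qquad b=\nu(w)+\frac K2,\qquad a=\frac\delta4-1-\frac{\chi(w,w)}{r(w)^2}.
\end{equation}
So if $a>0$ and $\beta=\mu(w)-\delta/2$, then $\cP_{w,\beta}$ is the category of phase $1/2$ for $\sigma_{h,b}$, where $h$ is the positive multiple of $-K$ with $h^2=a$.

\begin{enumerate}
\item[(S5)] Fix an ample $H$ and a rational $b$. In the part of the half-plane $\{\sigma_{tH,b+sH}\}$ to the left of the vertical wall, the walls for $v$ are nested semicircles of bounded radius. Outside them, the (semi)stable objects of class $v$ are the $b$-twisted $H$-Gieseker (semi)stable sheaves \cite{LQ,Ma}. These have a projective moduli space \cite{MW}, which is $M_H(v)$ when $b=K/2$.
\end{enumerate}

\section{The regular region}\label{s-regular}

In this section, we give a condition on $w$ under which Lemma \ref{hereditary} applies to $\cP_{w,\beta}$.

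\begin{definition}
Let $w\in V_\RR$ have positive rank. Its \emph{window} is the interval $[\beta_-,\beta_+]=[\mu(w)-\delta,\mu(w)]$. We call $w$ \emph{regular} if $\chi(w,w)\le0$ and $\chi(w,F)\le0$ for every $\mu$-stable $F$ with slope in the window. Such an $F$ is a \emph{window sheaf} if $\chi(w,F)=0$. A regular class is \emph{strictly regular} if $\chi(w,w)<0$ and it has no window sheaves.
\end{definition}

\begin{lemma}\label{open}
Among classes of positive rank, regularity is closed and strict regularity is open. If $\chi(w,w)<-r(w)^2$, then $w$ is strictly regular. If $w$ is regular, then the slopes of window sheaves are locally finite in the interior of the window, and all other interior points are admissible.
\end{lemma}

\begin{proof}
If $\mu(F)=\beta_+$, then $\chi(w,F)=\chi(w,F(K))$ by (\ref{serre}), and every nearby window contains the slope of $F$ or of $F(K)$. Closedness follows.

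For the other claims, apply (\ref{hodge}) to $w$ and $F$, using $\chi(F,F)\le1$. If $\chi(w,w)<-r(w)^2$, the right side is negative throughout the window. Now suppose either that $\chi(w,w)<0$, or that $\mu(F)$ stays in a compact part of the interior of the window. For small $\eta>0$, the inequality $\chi(w,F)\ge-\eta\, r(F)$ then bounds $r(F)$, $\nu(F)$ and $\chi(F,F)$, locally uniformly in $w$. So it holds for only finitely many classes. This gives openness and the last assertion.
\end{proof}

From now on, $\beta$ denotes an admissible interior point of the window of a regular class $w$, and $\theta=\chi(w,-)$. Note that $\theta\le0$ on every sheaf whose slopes lie in the window. We call $E\in\cA_\beta$ \emph{wide} if the slopes of $H^0(E)$ exceed $\beta_+$ and those of $H^{-1}(E)$ are less than $\beta_-$.

\begin{lemma}\label{wide}
Let $\beta'$ be any point of the window.
\begin{enumerate}
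\item If $F$ is a window sheaf, then whichever of $F$ and $F[1]$ lies in $\cA_{\beta'}$ lies in $\cP_{w,\beta'}$.
\item A stable object of $\cP_{w,\beta}$ is either wide, or equal to $F$ or $F[1]$ for a window sheaf $F$. If it is wide, then it lies in $\cP_{w,\beta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subobject of $F$ in $\cA_{\beta'}$ is a sheaf with slopes in $(\beta',\mu(F)]$. A quotient of $F[1]$ is the shift of a sheaf with slopes in $[\mu(F),\beta']$. This gives (1).

Let $E$ be stable. Suppose that $H^0(E)$ has a slope at most $\beta_+$, and let $F$ be a $\mu$-stable quotient of minimal slope. Then $E\to F$ is surjective in $\cA_\beta$, so $\theta(F)\ge0$. Hence $F$ is a window sheaf and $E=F$. In the same way, if $H^{-1}(E)$ has a slope at least $\beta_-$, then $E=F[1]$ for a saturated $\mu$-stable subsheaf $F$ of maximal slope.

Now let $E$ be wide, and let $0\to A\to E\to B\to0$ be exact in $\cA_{\beta'}$. If $\beta'>\beta$, then $A\in\cA_\beta$, and the kernel of $A\to E$ in $\cA_\beta$ is a sheaf with slopes in $(\beta,\beta']$. Both kernel and image have $\theta\le0$, so $\theta(A)\le0$. If $\beta'<\beta$, then $B\in\cA_\beta$, and the cokernel of $E\to B$ in $\cA_\beta$ is the shift of a sheaf with slopes in $(\beta',\beta]$. Both image and cokernel have $\theta\ge0$, so $\theta(B)\ge0$.
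\end{proof}

In particular, $\cP_{w,\beta}$ is independent of $\beta$ when $w$ is strictly regular. For other regular classes, everything below holds for each choice of $\beta$. We therefore write $\sigma_w$, $\cP_w$, $\cM_w$ and $M_w$.

\begin{proposition}\label{ext2}
\begin{enumerate}
\item Let $X\in\cP_{w,\beta_+}$ and $Y\in\cP_{w,\beta_-}$. If the slopes of $H^{-1}(X)$ are less than $\beta_+$, then $\Ext^2(X,Y)=0$.
\item For all $X,Y\in\cP_w$, we have $\Ext^i(X,Y)=0$ for $i\ne0,1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $I$ be the image in $\cA_{\beta_-}$ of a map $Y\to X(K)$. Then $\theta(I)\ge0\ge\theta(I(-K))$. By (\ref{serre}),
$$\theta(I)=\theta(I(-K))-r(w)\,(d-\beta_-r)(I).$$
Hence $\theta(I)=(d-\beta_-r)(I)=0$. So $H^0(I)$ has finite length, and $H^{-1}(I)$ is zero or semistable of slope $\beta_-$. But $H^{-1}(I)$ is a subsheaf of $H^{-1}(X)(K)$, whose slopes are smaller. Thus $I$ is a sheaf of finite length, and $\theta(I)=0$ forces $I=0$. Now apply Serre duality.

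(2) The cohomology of $X(K)$ with respect to $\cA_\beta$ lies in degrees $0$ and $1$, so only $i=2$ needs proof. We may assume that $X$ and $Y$ are stable. If $X$ is a window sheaf, then $X(K)\in\cA_\beta[-1]$. If $Y$ is a shifted window sheaf, then $Y(-K)\in\cA_\beta[1]$. In both cases $\Hom(Y,X(K))=0$. In the remaining cases (1) applies, by Lemma \ref{wide}.
\end{proof}

\begin{lemma}\label{orthogonal}
If $w$ has a window sheaf, then it has a window sheaf $F$ with the following property. Put $e=F$ if $\mu(F)>\beta$, and $e=F(-K)$ if $\mu(F)<\beta$. Then $\RHom(e,E)=0$ for every wide stable object $E\in\cP_w$.
\end{lemma}

\begin{proof}
Suppose that some window sheaf has slope in $(\beta,\beta_+)$. Let $F$ be a stable subobject of it in $\cP_w$. By Lemma \ref{wide} and its proof, $F$ is a window sheaf with slope in the same interval. Then $\Ext^i(F,E)$ vanishes for $i\le0$ by stability, and for $i\ge2$ because $F(K)[1]\in\cA_\beta$. Finally, $\Ext^1(F,E)=\Ext^2(F[1],E)=0$ by Proposition \ref{ext2}(1).

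If some window sheaf has slope in $(\beta_-,\beta)$, take a stable quotient $F[1]$ of its shift. Then $\Ext^i(E,F)$ vanishes for $i\le1$ by stability, for $i\ge3$ because $F(-K)\in\cA_\beta$, and for $i=2$ by Proposition \ref{ext2}(1). Serre duality gives the claim.

Otherwise all window sheaves lie at the ends of the window, and they come in pairs $F$, $F(K)$. A nonzero map between window sheaves of equal slope is injective with cokernel of finite length. It is an isomorphism, since $\theta$ vanishes on both. Hence $F$ and $F(K)[1]$ are stable in $\cP_w$. So $\Hom(F,E)$ and $\Ext^1(F,E)=\Hom(E,F(K)[1])^*$ vanish, and the other groups vanish as before.
\end{proof}

The next result takes the place of the Dr\'ezet--Le Potier classification.

\begin{proposition}\label{isotropic}
A rational regular class $w$ with $\chi(w,w)=0$ has a window sheaf.
\end{proposition}

\begin{proof}
We first represent a multiple of $w$ by a sheaf whose slopes lie in an interval of length $\delta$. Put $\nu=\nu(w)$. Blowing up $\delta-1$ points embeds $K^\perp\subset\Pic(S)$ in the orthogonal complement of the new canonical class, which is the lattice $E_8$ with its sign reversed. The covering radius of $E_8$ is $1$ \cite[Chapter 4]{CS}. So $\nu^\perp$ lies in a Delaunay cell inscribed in a sphere of radius at most $1$. It is therefore a rational convex combination $\sum p_iy_i$ of lattice points with $\sum p_i|y_i-\nu^\perp|^2\le1$.

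The orthogonal projection of $y_i$ to $K^\perp_\RR$ is $L^\perp$, where $L$ is the push-forward of $y_i$ to $S$. We thus obtain line bundles $L_1,\dots,L_m$ with
$$\frac1m\sum L_j^\perp=\nu^\perp,\qquad \frac1m\sum|(L_j-\nu)^\perp|^2\le1 .$$
After repeating the list, we may twist the $L_j$ by multiples of $K$ so that their average is $\nu$. Choose such twists minimizing $\sum\mu(L_j)^2$. Then all $\mu(L_j)$ lie in an interval $J$ of length $\delta$. For $G=\bigoplus L_j$ we have
$$\frac{\chi(G,G)}{m^2}=1+\frac1m\sum(L_j-\nu)^2\ge0 .$$
Passing to a subsheaf of colength one lowers $\chi(G,G)$ by $2r(G)$ and preserves slopes. So a subsheaf of finite colength in some $G^{\oplus l}$ has class proportional to $w$.

The sheaves of this class with slopes in $J$ have finitely many Harder--Narasimhan types for Gieseker stability with respect to $-K$. Indeed, the ranks and degrees of the factors are bounded, and their Euler characteristics are bounded above by the Bogomolov inequality and have fixed sum. Let $G$ now be such a sheaf of minimal type, with factors $G_1,G_2,\dots$ in decreasing order.

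We claim that $\Ext^1(G_i,G_j)=0$ for $i<j$. A nonsplit extension specializes to $G_i\oplus G_j$, so its type is no larger. If the types were equal, its maximal destabilizing subsheaf would map isomorphically to $G_i$ and split it. So its type is smaller, and its direct sum with the remaining factors contradicts minimality.

It follows that $\chi(G_j,G_i)\ge\chi(G_i,G_j)\ge0$ for $i<j$. Some factor $Q$ has $\chi(Q,Q)\ge0$. This is clear if $G=G_1$, and otherwise it follows from (\ref{hodge}) applied to $G_1$ and $G_2$. Hence $\chi(w,Q)\ge0$ and $\chi(w,Q(K))=\chi(Q,w)\ge0$. One of $Q$ and $Q(K)$ has slope in the window, and its $\mu$-stable factors are window sheaves.
\end{proof}

\section{Walls along the anticanonical ray}\label{s-walls}

In this section, we study how $\cM_w$ changes along the ray $w_t=w+tk$. The rank of $w_t$ is constant, and its slope tends to $-\infty$. Since $\chi(k,k)=-r^2\delta$, Lemma \ref{open} shows that $w_t$ is strictly regular for $t\gg0$, locally uniformly in $w$.

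\begin{definition}
A class $w\in V_\RR$ of positive rank is \emph{accessible} if $w_t$ is strictly regular for all $t>0$.
\end{definition}

An accessible class is regular, and the strictly regular accessible classes form an open set. By (\ref{hodge}) applied to $w_t$ and $v$, the window of $w_t$ never contains $\mu(v)$. So $\gamma=\mu(v)-\mu(w)$ is positive, and the same formula gives
\begin{equation}\label{gap}
\gamma(\gamma+\delta)\ge\delta/r^2 .
\end{equation}
In particular, $\kappa$ is negative on $w$, on $w(K)$ and on window sheaves.

For rational $w$ and $t\gg0$, (\ref{divisorial}) and (S5) give
\begin{equation}\label{limit}
\cM_{w_t}=\{E\in\cU\mid \chi(w,A)\le0\text{ for all saturated }A\subset E\text{ with }\mu(A)=\mu(v)\}.
\end{equation}
If $w$ is also accessible, then by (S3) the stack $\cM_{w_t}$ changes at only finitely many $t\ge0$.

For accessible $w$, let $\cM_w^\pm\subset\cM_w$ be the open substack of objects whose subobjects in $\cP_w$ satisfy $\pm\kappa\le0$. By (S3), these are the stacks for $w\pm\epsilon k$.

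\begin{proposition}\label{wall}
Let $w$ be accessible with $\cM_w^+\neq\emptyset$. Then $\cM_w^+$ is dense in $\cM_w$. If its complement contains a divisor, then $\cM_w$ has no stable objects, and there is an $X\in\cP_w$ with $\chi(X,X)=1$ such that either
\begin{enumerate}
\item[(a)] $\kappa(X)>0$ and $\RHom(X,E)=0$ for all $E\in\cM_w^+$, or
\item[(b)] $\kappa(X)<0$ and $\RHom(E,X)=0$ for all $E\in\cM_w^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the complement has a component of codimension $c\le1$. Put $p=d-\beta r$, which is positive on nonzero objects of $\cP_w$. Take the Harder--Narasimhan filtration for the slope $\kappa/p$ of a general object of this component. Group its factors into parts $B$, $C$, $A$ of positive, zero and negative slope. Both $B$ and $A$ are nonzero.

There are no maps from an earlier part to a later one. So $\chi(B,C)$, $\chi(B,A)$ and $\chi(C,A)$ are nonpositive, and by Lemma \ref{hereditary}(1) their sum is at least $-c$. We also have
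$$p(v)\,\omega(A,B)=p(A)\kappa(B)-p(B)\kappa(A)>0 .$$

We claim that $\chi(A,A)>0$ or $\chi(B,B)>0$. Suppose not. The class $x=p(B)[A]-p(A)[B]$ satisfies $\theta(x)=p(x)=0$, and its rank is nonzero because $\omega(A,B)\ne0$. Its slope $\beta$ is interior to the window, so (\ref{hodge}) gives $\chi(x,x)>0$. Expanding this inequality yields
$$2\chi(B,A)+\omega(A,B)<-2\sqrt{\chi(A,A)\chi(B,B)} .$$
Since $\chi(B,A)\ge-1$, we must have $\omega(A,B)=1$ and $\chi(A,A)\chi(B,B)=0$. But Riemann--Roch gives
$$\chi(y,y)\equiv r(y)+d(y)+r(y)d(y)\pmod 2$$
for every integral class $y$. So $\chi(y,y)=0$ forces $r(y)$ and $d(y)$ to be even. Then $\omega(A,B)$ is even, a contradiction.

If $\chi(B,B)\ge1$, then $\chi(B,v)\ge\chi(B,B)-c\ge0$. On the other hand, $\Hom(B,E)=0$ for all $E\in\cM_w^+$, so $\chi(B,v)\le0$. Hence $c=1$, $\chi(B,B)=1$, and (a) holds with $X=B$. Moreover $\chi(v,B)=\kappa(B)>0$, so every object of $\cM_w$ maps nontrivially to $B$. As $p(B)<p(v)$, no such object is stable. If $\chi(A,A)\ge1$, the dual argument gives $c=1$, (b) with $X=A$, and the absence of stable objects.
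\end{proof}

\begin{corollary}\label{gieseker}
The stack $\cU$ contains a brick. If $M_H(v)$ contains a stable sheaf, then the stack of $H$-Gieseker semistable sheaves is $\cM_w$ for an accessible $w\in V$ such that $\cM_{w_t}\ne\emptyset$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Take $w=[\OO(-mH)]-c[\OO_x]$, where $c=\chi(v(mH))/r$ and $m\gg0$. Then $\chi(w,w)=1-2c<-1$ and $\mu(w)<\mu(v)$. The derivative of $\chi(w_t,w_t)$ is $\kappa(w_t)+\kappa(w_t(K))<0$. So $w$ is accessible by Lemma \ref{open}.

With $a$ and $b=K/2-mH$ as in (\ref{divisorial}), consider the connected family of $\sigma_{h,b}$ with $h$ ample and $h^2=a$. The real part of the central charge is constant in this family. Stable objects of phase $1/2$ therefore remain stable of phase $1/2$ nearby. So being semistable of phase $1/2$ is open in $h$. It is also closed, and hence independent of $h$. For $h$ proportional to $H$ we get the Gieseker stack, by (S5). For $h$ proportional to $-K$ we get $\cM_w$.

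By Lemma \ref{hereditary}(2), if $\cM_{w_t}$ contains a brick, then so does $\cM_{w_t}^+$. Crossing the finitely many walls, we find a brick in every $\cM_{w_t}$, and by (\ref{limit}) in $\cU$.
\end{proof}

\begin{corollary}\label{irreducible}
Let $w\in V$ be accessible, with $\cM_{w_t}\ne\emptyset$ for all $t>0$. For $t\ge0$, the stack $\cM_{w_t}$ is smooth and irreducible and contains the general sheaf of $\cU$. For $t>0$ it contains stable objects. Whenever it contains stable objects, the complements of $\cM_{w_t}^+$ and of $\cU\cap\cM_{w_t}$ in it have codimension at least two.
\end{corollary}

\begin{proof}
Start from (\ref{limit}) and Proposition \ref{picard}, and apply Proposition \ref{wall} at each wall. This gives the first assertion. For $t>0$, the very general object lies in $\cM^-_{w_t}$, so it has no proper subobjects by Lemma \ref{hereditary}(2). The last assertion now follows from Proposition \ref{wall} in the same way.
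\end{proof}

A ray can leave the regular region at an irrational point with no window sheaf. We show that stable objects do not survive to such a point.

\begin{proposition}\label{boundary}
Let $w$ be accessible, with $\chi(w,w)=0$ and no window sheaves. Then $\cM_w$ contains no stable objects.
\end{proposition}

\begin{proof}
If $S=\PP^2$, then $\dim V=2$, so $\nu(w)$ has degree at most two over $\QQ$. By \cite[\S4]{CHW}, such a number lies in the closure of the interval attached to an exceptional bundle $F$. On that interval $|\mu(F)-\mu(w)|<\delta$, and $\chi(w,F)$ and $\chi(F,w)$ are nonnegative. So $F$ or $F(K)$ is a window sheaf, and this case does not occur.

Otherwise $\dim V\ge3$. The quadric $\chi(u,u)=0$ in $V$ is nondegenerate, by formulas (\ref{form}) and (\ref{norm}) below. It contains a rational point, namely the class of rank zero whose $c_1$ is a fiber of a conic bundle. Hence its rational points are dense. Choose rational points $u_j\to w$ on it. Let $s_j\ge0$ be the largest number such that $w_j=u_j+s_jk$ is not strictly regular. Then $w_j$ is accessible, and $w_j\to w$ by Lemma \ref{open}.

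Each $w_j$ has a window sheaf. If $s_j=0$, this is Proposition \ref{isotropic}. If $s_j>0$, it holds because $\chi(w_j,w_j)<0$. The minimal rank of a window sheaf for $w_j$ tends to infinity. Otherwise (\ref{hodge}) would leave finitely many classes, and one of them would give a window sheaf for $w$.

Fix an admissible $\beta$ for $w$; it is admissible for $w_j$ when $j\gg0$. Let $F_j$ and $e_j$ be given by Lemma \ref{orthogonal}. Since $r(F_j)\to\infty$, formula (\ref{hodge}) shows that $\mu(F_j)$ approaches the ends of the window and that $\nu(F_j)^\perp\to\nu(w)^\perp$. Together with $\chi(w_j,F_j)=0$, this gives $e_j/r(e_j)\to w/r(w)$.

By (S3), we may assume that $\cM'=\cM_{w_j}$ is independent of $j$, and it contains all $\sigma_w$-stable objects of class $v$. Also by (S3), the Jordan--H\"older factors of its objects have bounded rank, so they are wide for $j\gg0$. Thus $\lambda(e_j)$ is trivial on $\cM'$. In the limit, $\lambda(w)$ has degree zero on every complete curve in $\cM'$.

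If $\sigma_w$-stable objects exist, they form an open set of dimension $1-\chi(v,v)>0$ in the proper moduli space of $\cM'$. Take a complete curve meeting this set, and lift a finite cover of it to $\cM'\subset\cM_w$. By (S4), $\lambda(w)$ has positive degree on this curve, a contradiction.
\end{proof}

\section{Moduli of semistable objects are projective}\label{s-proj}

In this section, we prove projectivity by following the minimal model program. A normal projective variety $X$ is \emph{log Fano} if there is a big effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt and $K_X+\Delta\sim_\QQ0$. On such a variety, nef divisors are semiample and section rings are finitely generated \cite{BCHM}. By pushing forward $\Delta$, the property passes to any normal projective birational model on which no new divisor appears.

Call $w\in V$ \emph{general} if $\chi(w,a)\ne0$ for all integral classes $a\notin\QQ v$ with $\mu(a)=\mu(v)$, $0<r(a)<r$ and $\chi(a,a)\le1$. Among classes of positive rank, this excludes a locally finite set of hyperplanes. Indeed, $\chi(w,a)=0$ makes $\ch_2(a)$ an affine function of $c_1(a)^\perp$, and then $\chi(a,a)\le1$ bounds $c_1(a)^\perp$. If $w$ is general and accessible, then for all but finitely many $t$, the Jordan--H\"older factors of objects of $\cM_{w_t}$ have classes in $\QQ v$.

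\begin{theorem}\label{projective}
Let $w\in V$ be accessible, with $\cM_{w_t}\ne\emptyset$ for all $t>0$. Then $M_w$ is a normal projective variety, and $\lambda(w)$ is ample on it. If there are stable objects, then $M_w$ is log Fano.
\end{theorem}

\begin{proof}
By Corollary \ref{irreducible}, the moduli spaces below are irreducible. \'Etale locally they are reductive quotients of smooth varieties \cite{AHR}, so they are normal with rational singularities \cite{Bo}.

\emph{Step 1.} Suppose that $w'$ is near $w$ and that $M_{w'}$ is log Fano. The morphism $M_{w'}\to M_w$ is proper and dominant, hence surjective. The pull-back of $\lambda(w)$ is nef by (S4), hence semiample. On the Stein factorization, $\lambda(w)$ is semiample and positive on curves, hence ample. Ampleness descends along finite surjections, so $\lambda(w)$ is ample on $M_w$. If there are stable objects, the morphism is birational and $M_w$ is log Fano.

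\emph{Step 2.} Let $w$ be general and $t\gg0$. We show that $X=M_{w_t}$, which is projective by (S5), is log Fano; compare \cite[\S2]{CHW}. All Jordan--H\"older factors have classes in $\QQ v$. So the stabilizers of closed points act trivially on $\lambda(k)$, and $\lambda(k)$ descends to a line bundle on $X$. By (\ref{canonical}), it equals $-K_X$ on the stable locus.

By Lemma \ref{hereditary}(1), the strictly semistable locus has codimension at least two unless $v=2v_0$ with $\chi(v_0,v_0)=-1$. In that case, at a general strictly semistable point, the transverse local model is the quotient of $\mathbb A^2$ by $\mathbb G_m$ with weights $1,-1$. Contracting $dx\wedge dy$ with the generating vector field gives $d(xy)$, so the equality holds there too.

Thus $K_X=-\lambda(k)$ is Cartier, and $X$ has canonical singularities. The class $\lambda(k)$ is nef, as the limit of $\lambda(w_t)/t$, and it is big by Lemma \ref{big}. So $X$ is log Fano.

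\emph{Step 3.} Let $w$ be general, and let $t>0$ be a wall. Write $M^\pm\to M^0$ for the moduli spaces of $\cM^\pm_{w_t}\subset\cM_{w_t}$. Suppose that $M^+$ is log Fano. By Step 1, $M^0$ is projective. Maps from $[\mathbb A^1/\mathbb G_m]$ to $\cM_{w_t}$ are filtrations in $\cP_{w_t}$ \cite[\S7]{AHH}. So by the Hilbert--Mumford criterion, $M^-$ is the relative GIT quotient for $\lambda(-k)$ over $M^0$. In particular, it is projective.

The stack $\cM^+_{w_t}\cap\cM^-_{w_t}$ consists of the objects whose Jordan--H\"older factors all have $\kappa=0$. It is thus the preimage of an open subset of $M^0$, over which $M^+$ and $M^-$ agree. By Corollary \ref{irreducible}, this open set meets every divisor of $M^-$. So $M^-$ is log Fano. By induction, $M_{w_t}$ is log Fano for all $t>0$.

\emph{Step 4.} Let $w$ be arbitrary. For small $t>0$, the stack $\cM_{w_t}$ has stable objects. A general $u\in V$ near $w_t$ is therefore accessible, and $\cM_u$ contains a brick. As in the proof of Corollary \ref{gieseker}, every $\cM_{u_s}$ is nonempty. By Step 3, $M_{w'}$ is log Fano for $w'=u_s$ with $s>0$ small. Now apply Step 1.
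\end{proof}

\section{The stable base locus decomposition of the movable cone}\label{s-main}

In this section, we choose a lift of each movable class and prove the main theorems.

Let $N\subset V$ be the kernel of $\lambda:V\to\Pic(\cU)$. Define a bilinear form on $V$ by
\begin{equation}\label{form}
\langle x,y\rangle=\chi(x,y)+\frac{\kappa(x(K))\,\kappa(y)}{r^2\delta}.
\end{equation}
It is symmetric, because $\kappa(x(K))=\kappa(x)-r\delta\, r(x)$. Computing $\chi(z,z)=-c_1(z)^2$ for $z=x-\frac{r(x)}{r}v$ gives
\begin{equation}\label{norm}
\|x\|^2:=\langle x,x\rangle=|(c_1(x)-r(x)\nu(v))^\perp|^2-\frac{r(x)^2}{r^2}\chi(v,v).
\end{equation}
So the form is positive semidefinite with radical $\QQ k$. Since $\kappa(k)\neq0$, the function $\|x\|+|\kappa(x)|$ is a norm. By Lemma \ref{big}, $k\notin N$. Hence $V=N\oplus N^\perp$ and $k\in N^\perp$. We write $x^N$ for the component of $x$ in $N$.

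\begin{definition}
An \emph{obstruction} at an accessible class $u$ is an integral class $x$ with $\chi(u,x)=0$, $\chi(x,x)\le1$ and $\kappa(x)\ne0$, such that either
\begin{enumerate}
\item[(a)] $x\in N$, and $r(x)=0$ or $\mu(x)\notin(\mu(u),\mu(v))$; or
\item[(b)] $x(-K)\in N$, $r(x)\ne0$ and $\mu(x)<\mu(v)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{obstruction}
There is a constant $C$, depending only on $S$ and $v$, such that $\|u\|+|\kappa(u)|\le C\|u^N\|$ whenever there is an obstruction at $u$.
\end{lemma}

\begin{proof}
Let $e\in N$ be $x$ in case (a) and $x(-K)$ in case (b). Then $\chi(u,e)=0$ or $\chi(e,u)=0$, respectively. Since $|\kappa(u(K))|\ge|\kappa(u)|$, formula (\ref{form}) gives
$$|\kappa(u)\kappa(x)|\le r^2\delta\,|\langle u,e\rangle|\le r^2\delta\,\|u^N\|\,\|e\| .$$
The ratio $\kappa(x(\pm K))/\kappa(x)$ equals $1\pm\delta/(\mu(v)-\mu(x))$, or $1$ if $r(x)=0$. By (\ref{gap}) and the slope conditions, $\kappa(e(K))\kappa(e)/\kappa(x)^2$ is bounded above. As $\chi(e,e)\le1\le\kappa(x)^2$, we get $\|e\|\le C_1|\kappa(x)|$. Hence $|\kappa(u)|\le C_2\|u^N\|$. Finally, $\chi(u,u)\le0$, (\ref{form}) and (\ref{gap}) give $\|u\|\le C_3|\kappa(u)|$.
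\end{proof}

Let $D\in\Pic(\cU)$ be a nonzero movable class, and let $w_D$ be its lift in $N^\perp$. The ray $w_D+tk$, $t\ge0$, avoids the origin, because $-\lambda(k)$ is not effective. By Lemma \ref{obstruction}, if $w$ is a lift of $D$ close enough to $w_D$, then no accessible point of the ray $w+tk$ has an obstruction.

\begin{definition}
Suppose that $D$ is not a Donaldson class. If $r(w_D)\ne0$, the \emph{preferred lift} of $D$ is $w_D$. If $r(w_D)=0$, a preferred lift is any lift of positive rank that is close enough to $w_D$ in the above sense.
\end{definition}

For $w\in V$ of negative rank, put $w^*=-w^\vee(-K)$. This class has positive rank, and $\chi(w^*,v^\vee)=0$. We call $w$ accessible if $w^*$ is accessible for $v^\vee$. We then define $\sigma_w$ by transporting $\sigma_{w^*}$ along the derived dual, so that $\cM_w$ consists of the derived duals of the objects of $\cM_{w^*}$.

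Two open substacks of the stack of complexes \emph{agree in codimension one} if their intersection has complement of codimension at least two in each.

\begin{theorem}\label{main}
Let $D\in\Pic(\cU)$ be a nonzero movable class that is not a Donaldson class, and let $w$ be a preferred lift. Then $w$ is accessible; in particular, $\chi(w,w)\le0$. Moreover:
\begin{enumerate}
\item The stack $\cM_w$ is smooth and irreducible, and it agrees with $\cU$ in codimension one.
\item The space $M_w$ is a normal projective variety, isomorphic to $\Proj\bigoplus_m H^0(\cU,mD)$.
\item The stable base locus of $D$ is $\cU\setminus\cM_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $r(w)>0$. Let $t_1\ge0$ be the smallest number such that $w_{t_1}$ is accessible. We show by descending through the walls that $\cM_{w_t}$ agrees with $\cU$ in codimension one for all $t\ge t_1$, and that $\cU\setminus\cM_{w_t}$ lies in the stable base locus of $D$. For $t\gg0$, this follows from (\ref{limit}), Lemma \ref{hereditary}(3) and the movability of $D$.

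Suppose that both statements hold for $\cM^+_{w_t}$. If $\cM_{w_t}\setminus\cM^+_{w_t}$ contained a divisor, Proposition \ref{wall} would give an object $X$. In case (a), $\lambda(X)$ is trivial on $\cM^+_{w_t}$, and hence on $\cU$, so $[X]\in N$. Since $\kappa(X)$ and $(d-\beta r)(X)$ are positive, $X$ has rank zero, or slope greater than $\mu(v)$, or slope less than $\beta$. In case (b), $[X(-K)]\in N$, and $X$ has positive rank and slope less than $\mu(v)$. Either way $[X]$ is an obstruction, which is impossible. So $\cM_{w_t}$ agrees with $\cU$ in codimension one.

Both stacks are smooth, so the multiples of $\lambda(w)$ have the same sections on them. Let $t>0$. An object of $\cM_{w_t}\setminus\cM^-_{w_t}$ has a subobject $A$ in $\cP_{w_t}$ with $\chi(w,A)=-t\kappa(A)>0$. By Lemma \ref{hereditary}(3), it lies in the stable base locus of $\lambda(w)$, which has codimension at least two. So both statements hold for $\cM^-_{w_t}$, and the descent continues.

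Next we show that $t_1=0$. Otherwise $u=w_{t_1}$ is regular but not strictly regular. We have just seen that $\cM_u^+\cap\cM_u^-$ agrees with $\cU$ in codimension one. The Jordan--H\"older factors of its objects have $\kappa=0$, so they are wide. If $u$ had a window sheaf, the sheaf $F$ of Lemma \ref{orthogonal} would therefore be an obstruction. So $u$ has no window sheaves, and $\chi(u,u)=0$. But the very general object of $\cM_u^-$ is $\sigma_u$-stable by Lemma \ref{hereditary}(2). This contradicts Proposition \ref{boundary}.

Thus $w$ is accessible and (1) holds. It follows that the section ring of $D$ is that of $\lambda(w)$ on $M_w$, and this class is ample by Theorem \ref{projective}. This proves (2). It also shows that no point of $\cM_w$ lies in the stable base locus, which completes the proof of (3).

Now suppose that $r(w)<0$, so that $w=w_D$. If $E'$ is a torsion-free sheaf whose fiber at $x$ has dimension at least two, then the kernels of a pencil of surjections $E'\to\OO_x$ form a curve on which $\lambda(w)$ has degree $r(w)<0$.

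We first rule out $r=1$. Write $v=[L\otimes I_Z]$, where $Z$ has length $n\ge1$. If $n\ge2$, these curves cover the divisor of nonreduced schemes, so $D$ is not movable. If $n=1$, then $[L]\in N$, and (\ref{norm}) gives $r(w)=\langle w,L\rangle=0$.

So $r\ge2$, and every sheaf in $\cU$ that is not locally free lies on such a curve. These sheaves are thus in the stable base locus, and have codimension at least two. In the stack $\cU'$ for $v^\vee$, the sheaves that are not locally free also have codimension at least two. For $r\ge3$ this is Lemma \ref{big}, and for $r=2$ it holds because $v^\vee$ is a twist of $v$.

Hence duality identifies $\cU$ and $\cU'$ outside codimension two. The class $v^\vee$ satisfies our standing hypotheses, since the general sheaf of $\cU$ is a $\mu$-stable bundle. By Serre duality, $\lambda(x)$ corresponds to $\lambda(x^*)$, where $x^*=-x^\vee(-K)$, and $\|x^*\|=\|x\|$ by (\ref{norm}). So $w^*$ is the preferred lift of a movable class on $\cU'$, and the first case applies. This gives (1), (2), and (3) for locally free sheaves. If $E\in\cU$ is not locally free, its derived dual has cohomology in degree one, so $E\notin\cM_w$. This completes (3).
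\end{proof}

\begin{theorem}\label{polarization}
Let $H$ be any ample divisor such that $M=M_H(v)$ contains a stable sheaf. Then $M$ is log Fano. For every effective $\QQ$-Cartier divisor $D$ on $M$, the moving part of $D$ extends to a movable class $D'$ on $\cU$ with the same model. Hence, unless $D'$ is zero or a Donaldson class, the model of $D$ is the Bridgeland moduli space $M_w$ for a preferred lift $w$ of $D'$.
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{gieseker} and Theorem \ref{projective}. Replacing $D$ by a multiple, we may assume that its section ring is generated in degree one. Let $\cU^\circ$ be the intersection of $\cU$ with the Gieseker stack. By Corollary \ref{irreducible}, its complement in the Gieseker stack has codimension at least two.

Pull the linear system $|D|$ back to $\cU^\circ$, remove its fixed divisor, and take closures in $\cU$. This gives a linear system without fixed divisor, in a class $D'$. For every $m$,
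$$H^0(M,mD)\subset H^0(\cU,mD')\subset H^0(\cU^\circ,mD)=H^0(M,mD),$$
where the first inclusion uses generation in degree one. So the section rings are equal, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{smooth}
Suppose that $r$ and $d(v)$ are coprime. Then every small $\QQ$-factorial modification $Y$ of $M_{-K}(v)$ is smooth, and is a moduli space of Bridgeland stable objects of class $v$.
\end{corollary}

\begin{proof}
Here $\Pic(\cU)=\Pic(Y)_\QQ$. The ample cone of $Y$ is open, so it contains a class that is not a Donaldson class. For a preferred lift $w$ of this class, $Y\cong M_w$. After dualizing, we may assume that $r(w)>0$.

As in Step 4 of the proof of Theorem \ref{projective}, choose an accessible $w'$ near $w$ for which all Jordan--H\"older factors have classes in $\QQ v$. Then $\lambda(w')$ is ample on $Y$, so by Theorem \ref{main}(1) it is semiample on $\cM_w$. By Lemma \ref{hereditary}(3) and (S3), $\cM_{w'}=\cM_w$. Since $v$ is primitive, all objects of the smooth stack $\cM_{w'}$ are stable, and $Y\cong M_{w'}$ is smooth.
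\end{proof}

\section{Explicit examples}\label{s-examples}

In this section, we illustrate Theorem \ref{main} when $N=0$ and when $N\neq0$.

\subsection{The transformation $x=y-\frac32$}
Let $v$ be the class of the ideal sheaf of $n\ge2$ points. The Hilbert scheme has Picard rank $\dim V$, so $N=0$. Let $L^{[n]}$ be the divisor induced by $L\in\Pic(S)_\QQ$, and let $B$ be the divisor of nonreduced schemes. The lift of $L^{[n]}-\frac B2$ is
$$w=[\OO(-L)]-(\chi(L)-n)[\OO_x].$$
By (\ref{divisorial}), the corresponding wall is centered at $b=-L+\frac K2$. On $\PP^2$, if $L$ has degree $-y$, the center is $x=y-\frac32$, as in \cite{ABCH}. The inequality $\chi(w,w)\le0$ says that $\chi(L)\ge n+\frac12$ whenever $L^{[n]}-\frac B2$ is movable.

\subsection{Classes with no exceptions}
Suppose that $\chi(v)=0$ and $-\delta<\mu(v)<0$. Then the sheaves in $\cU$ have no cohomology, so $[\OO]\in N$. There are no Donaldson classes, and every positive-dimensional model of $M_H(v)$ in Theorem \ref{polarization} is a Bridgeland moduli space.

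For instance, take $\delta=1$, $r=2$, $c_1=K$ and $c_2=2$. For general $S$, the space $M_{-K}(v)$ is a Fano fourfold which is a small modification of the blow-up of $\PP^4$ at eight general points \cite{CCF}. So every positive-dimensional model of this blow-up is a moduli space of Bridgeland semistable objects on $S$.

\begin{thebibliography}{KLMP}

\bibitem[AHR]{AHR} J. Alper, J. Hall and D. Rydh, A Luna \'etale slice theorem for algebraic stacks, Ann. of Math. 191 (2020).

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, Existence of moduli spaces for algebraic stacks, Invent. Math. 234 (2023).

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability, Adv. Math. 235 (2013).

\bibitem[AM]{AM} D. Arcara and E. Miles, Projectivity of Bridgeland moduli spaces on del Pezzo surfaces of Picard rank 2, arXiv:1506.08793.

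\bibitem[BL+]{BLM} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, Stability conditions in families, Publ. Math. IH\'ES 133 (2021).

\bibitem[BM]{BM} A. Bayer and E. Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, J. Amer. Math. Soc. 27 (2014).

\bibitem[BC]{BC} A. Bertram and I. Coskun, The birational geometry of the Hilbert scheme of points on surfaces, in: Birational geometry, rational curves, and arithmetic, Springer, 2013.

\bibitem[BMW]{BMW} A. Bertram, C. Martinez and J. Wang, The birational geometry of moduli spaces of sheaves on the projective plane, Geom. Dedicata 173 (2014).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

\bibitem[BH+]{BHL} B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf and X. Zhao, Nef cones of Hilbert schemes of points on surfaces, Algebra Number Theory 10 (2016).

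\bibitem[Bo]{Bo} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. 88 (1987).

\bibitem[Br]{Br} T. Bridgeland, Stability conditions on K3 surfaces, Duke Math. J. 141 (2008).

\bibitem[CCF]{CCF} C. Casagrande, G. Codogni and A. Fanelli, The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface, Rev. Mat. Complut. 32 (2019).

\bibitem[CS]{CS} J. Conway and N. Sloane, Sphere packings, lattices and groups, 3rd ed., Springer, 1999.

\bibitem[CH]{CH} I. Coskun and J. Huizenga, Existence of semistable sheaves on Hirzebruch surfaces, Adv. Math. 381 (2021).

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, The effective cone of the moduli space of sheaves on the plane, J. Eur. Math. Soc. 19 (2017).

\bibitem[De]{De} H. Dell, Stability conditions on free abelian quotients, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 16.

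\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, Towards the Chow ring of the Hilbert scheme of $\PP^2$, J. Reine Angew. Math. 441 (1993).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, The geometry of moduli spaces of sheaves, 2nd ed., Cambridge University Press, 2010.

\bibitem[KLMP]{KLMP} Y. Kononov, W. Lim, M. Moreira and W. Pi, Cohomology rings of the moduli of one-dimensional sheaves on the projective plane, arXiv:2403.06277.

\bibitem[LZ1]{LZ1} C. Li and X. Zhao, The minimal model program for deformations of Hilbert schemes of points on the projective plane, Algebr. Geom. 5 (2018).

\bibitem[LZ2]{LZ2} C. Li and X. Zhao, Birational models of moduli spaces of coherent sheaves on the projective plane, Geom. Topol. 23 (2019).

\bibitem[LZ3]{LZ3} C. Li and X. Zhao, Smoothness and Poisson structures of Bridgeland moduli spaces on Poisson surfaces, Math. Z. 291 (2019).

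\bibitem[Lie]{Lie} M. Lieblich, Moduli of complexes on a proper morphism, J. Algebraic Geom. 15 (2006).

\bibitem[Lin]{Lin} Y. Lin, Moduli spaces of stable pairs, Pacific J. Math. 294 (2018).

\bibitem[LQ]{LQ} J. Lo and Z. Qin, Mini-walls for Bridgeland stability conditions on the derived category of sheaves over surfaces, Asian J. Math. 18 (2014).

\bibitem[Ma]{Ma} A. Maciocia, Computing the walls associated to Bridgeland stability conditions on projective surfaces, Asian J. Math. 18 (2014).

\bibitem[MW]{MW} K. Matsuki and R. Wentworth, Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface, Internat. J. Math. 8 (1997).

\bibitem[Pr]{Proj} Projectivity of Bridgeland moduli spaces, preprint, arXiv:2612.36353.

\bibitem[Ry]{Ry} T. Ryan, The effective cone of moduli spaces of sheaves on a smooth quadric surface, arXiv:1607.07114.

\bibitem[Sc]{Sc} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).

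\bibitem[To]{To} Y. Toda, Moduli stacks and invariants of semistable objects on K3 surfaces, Adv. Math. 217 (2008).

\end{thebibliography}

\end{document}
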